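# Construction of the general solutions of the delay Painlevé II and III equations by Casorati and Fredholm determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuoka, Nakata and Maruno obtained determinant solutions of the delay Painlevé II and III equations in the autonomous case. This paper solves the non-autonomous equations, together with their discrete analogues of every order. First, a Lax pair is used to solve the initial value problem by Casorati determinants and to continue analytic solutions meromorphically. Then we construct solutions that depend on an arbitrary periodic function, as ratios of Fredholm determinants with explicit, everywhere convergent expansions over partitions. This family contains an open set of initial data. For the two real forms considered, it contains every positive or unimodular solution.

*Keywords:* delay Painlevé equations, delay soliton equations, Lax pairs, Casorati determinants, Fredholm determinants

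## 1. Introduction

The initial datum of a delay-differential equation is a function on an interval, so its general solution must contain an arbitrary function. We construct such solutions for the delay Painlevé II and III equations of Grammaticos, Ramani and Moreira [2],

$$
(v_-v_+)'=e^{\omega t}(\gamma_1v_-^2-\gamma_0v_+^2),\tag{1.1}
$$

$$
\Big(\log\frac{v_+}{v_-}\Big)'=2\tau e^{\omega t}\Big(\frac{\gamma_1}{v_-v_+}-\gamma_0v_-v_+\Big),\tag{1.2}
$$

where $v_\pm=v(t\pm\tau)$.

Their bilinear forms are due to Carstea [3]. For $\omega=0$, Berntson [4] found elliptic and 3-soliton-type solutions. Matsuoka, Nakata and Maruno [1] derived both equations from the delay Lotka-Volterra (LV) and delay Toda lattice equations, and obtained $N$-soliton-type determinants, again for $\omega=0$. They also introduced the discrete analogues

$$
\frac{v_{m+\alpha+1}}{v_m}=\frac{v_{m+\alpha}+\delta\gamma_1e^{\omega m}v_{m+1}}{v_{m+1}+\delta\gamma_0e^{\omega m}v_{m+\alpha}}\qquad(\alpha\ge1),\tag{1.3}
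$$

$$
v_{m+\alpha+1}v_{m-1}=\frac{v_{m+\alpha}v_m+c\delta\gamma_1e^{\omega m}}{1+c\delta\gamma_0e^{\omega m}v_{m+\alpha}v_m}\qquad(\alpha\ge0).\tag{1.4}
$$

Determinant solutions of (1.1)–(1.4) with $\omega\neq0$ were left open in [1].

In the variable $e^{\omega t}$, equations (1.1) and (1.2) are closures of a chain of Darboux transformations. They are thus related to the self-similar potentials of Shabat [5] and Spiridonov [6], and [6] includes a qualitative discussion of log-periodic potentials. For the delay Painlevé I equation, Tovbis [7] proved meromorphic continuation, and Gibbons, Stokes and Veselov [8] constructed formal series containing an arbitrary antiperiodic function.

On the other hand, general solutions of Painlevé and $q$-Painlevé equations are known as series over partitions [9, 10] and as Fredholm determinants [11, 12]. In particular, [10, 11] treat the case $\alpha=0$ of (1.4). Such series have been proposed for other deautonomized cluster systems in [13, 14]. All of these depend on finitely many constants. To our knowledge, no convergent formula containing an arbitrary function has been given for (1.1) or (1.2).

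Our results apply to (1.1)–(1.4) simultaneously. In section 2, we solve the initial value problem by Casorati determinants. In section 3, we solve the non-autonomous periodic delay LV and delay Toda lattice equations by Fredholm determinants. Section 4 contains the main results: the 2-periodic reduction of these determinants, and the identification of the solutions it produces. Section 5 gives conclusions, and two calculations are placed in the appendices.

## 2. The Lax pair and the Casorati determinant solution

### 2.1. A common form of the equations

In the continuous case, put $\partial=d/dt$ and $t^+=t$. In the discrete case, put $t\in\mathbb Z$, $t^+=t+1$, $\partial f(t)=f(t+1)-f(t)$ and $\int_a^bf=\sum_{s=a}^{b-1}f(s)$. For a delay $h>0$ and $\beta\in\{0,1\}$, write

$$
f^+=f(t^+),\quad \bar f=f(t+h),\quad p=e^{\omega t},\quad q=e^{\omega h},\quad \varepsilon=2\beta-1 .
$$

After a shift of the independent variable, each of (1.1)–(1.4) becomes

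$$
\partial r=p\,(a_0vv^+-a_1ww^+),\qquad w=\bar v^{\,\varepsilon},\qquad r=vw,\tag{2.1}
$$

with the following parameters.

| equation | $\beta$ | $h$ | $(a_0,a_1)$ |
|---|---|---|---|
| (1.1) | 1 | $2\tau$ | $e^{\omega\tau}(\gamma_1,\gamma_0)$ |
| (1.2) | 0 | $2\tau$ | $2\tau e^{\omega\tau}(\gamma_0,\gamma_1)$ |
| (1.3) | 1 | $\alpha$ | $\delta(\gamma_1,\gamma_0)$ |
| (1.4) | 0 | $\alpha+1$ | $c\delta e^{\omega}(\gamma_0,\gamma_1)$ |

We assume $a_0a_1\ne0$ and, in the discrete case, $a_0a_1p(t)^2\neq1$ for all $t$. The index of $a_n$ is read modulo 2. The reflection $v(t)\to v(-t)$ preserves the form of (2.1) and changes the sign of $\omega$.

A solution is *regular* if $v$ is finite and nowhere zero. In the continuous case we also require that $v$ be continuous and $r$ be $C^1$. For regular solutions, (2.1) is equivalent to

$$
\frac{r'}{r}=a_0p\frac vw-a_1p\frac wv\qquad\text{or}\qquad\frac{r^+}{r}=\frac{1+a_0pv^+/w}{1+a_1pw/v^+},\tag{2.2}
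$$

respectively. In the second fraction neither the numerator nor the denominator vanishes. Indeed, by (2.1) they could only vanish together, and this would give $a_0a_1p^2=1$.

An *initial function* is a continuous, nowhere zero function on $[t_0,t_0+h]$. It determines the solution in both directions as long as the solution stays regular, because each step is a Riccati equation for $r$ or a rational map.

### 2.2. The Lax pair

Define

$$
U[v]=\begin{pmatrix}0&vv^+\\ 1/(vv^+)&0\end{pmatrix},\qquad
T(t,\zeta)=\begin{pmatrix}a_0&-\zeta r\\-\zeta/r&a_1\end{pmatrix},\qquad
S=\begin{pmatrix}0&1\\1&0\end{pmatrix}^{1-\beta}.
$$

Equation (2.1) is equivalent to

$$
\partial T+\zeta p\,T^+U[v]=\zeta p\,U[w]\,T .
$$

The diagonal entries of this relation hold identically. The upper right entry is (2.1), and the lower left entry is (2.1) divided by $rr^+$. Since $SU[w]S=U[\bar v]$, we obtain the Lax pair

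$$
\partial y(t,\zeta)=\zeta p\,U[v]\,y(t,\zeta),\qquad y(t+h,\zeta/q)=ST(t,\zeta)\,y(t,\zeta).\tag{2.3}
$$

In other words, the second equation maps solutions of the first at $\zeta$ to solutions of the first at $\zeta/q$.

### 2.3. The Casorati determinant solution of the initial value problem

Suppose that $q$ is not a root of unity. Fix $\zeta_0$ with $\zeta_0^2=a_0a_1$, and put $\zeta_j=q^j\zeta_0$ and $\kappa=\zeta_0/a_0$. Given an initial function, let $y^j=(y^j_0,y^j_1)^T$ solve the first equation of (2.3) at $\zeta=\zeta_j$, with

$$
y^0(t_0)=(\kappa r(t_0),1)^T,\qquad y^j(t_0)=\big(ST(t_0,\zeta_j)\big)^{-1}y^{j-1}(t_0+h)\quad(j\ge1).
$$

The inverse exists because $\det T=\zeta_0^2-\zeta^2$. On $[t_0,t_0+h]$ these vectors are found from the initial function by linear equations alone. Reading their lower index modulo 2, set

$$
\Delta^k_n(t)=\det\big(q^{ij}y^j_{n+i}(t)\big)_{0\le i,j<k},\qquad E_k=\Delta^k_{k+1}/\Delta^k_k .
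$$

**Theorem 2.1.** (i) Let $t\in[t_0,t_0+h]$ and $k\ge1$. If the solution is regular on $[t_0,t+kh]$, then

$$
v(t+kh)=\begin{cases}\kappa^{-k}\big(v(t)/E_k(t)\big)^{(-1)^k}&(\beta=1),\\[2pt] \kappa^{\,k\bmod 2}\;v(t)/E_k(t)&(\beta=0).\end{cases}\tag{2.4}
$$

(ii) In the continuous case, let $\Sigma$ be an open horizontal strip containing $\mathbb R$, possibly $\mathbb C$, and let $0<d<h/2$. Suppose that $v$ is holomorphic and zero-free on $\Sigma\cap\{t_0-d<\operatorname{Re}t<t_0+h+d\}$ and satisfies (2.1) for $|\operatorname{Re}t-t_0|<d$. Then $v$ continues to a meromorphic solution on all of $\Sigma$.

*Proof.* (i) Continue the $y^j$ along the solution. Then

$$
T(t,\zeta_0)y^0(t)=0,\qquad ST(t,\zeta_j)y^j(t)=y^{j-1}(t+h)\quad(j\geq1),\tag{2.5}
$$

because in each relation both sides satisfy the same linear system and agree at $t_0$. The vector $y^0$ never vanishes, and $y^0_0=\kappa r\,y^0_1$. Hence both of its components are nonzero, and $E_1=\kappa r$.

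In $\Delta_n^{k+1}$, replace row $i$, for $i=0,\dots,k-1$, by $a_{n+i}$ times row $i$ minus $\zeta_0r^{(-1)^{n+i}}$ times row $i+1$. The new entries are $q^{ij}(T(t,\zeta_j)y^j)_{n+i}$. Using (2.5) and expanding along the column $j=0$, we get

$$
a_n\cdots a_{n+k-1}\,\Delta_n^{k+1}(t)=(-1)^kq^{k(k-1)/2}\,y^0_{n+k}(t)\,\Delta^k_{n+1-\beta}(t+h).
$$

So the determinants do not vanish. The ratio of the cases $n=k$ and $n=k+1$ is

$$
E_{k+1}=\kappa^{(-1)^k}\,r\,\bar E_k^{\,-\varepsilon},
$$

and (2.4) follows by induction.

(ii) The $y^j$ are holomorphic on the given domain, and (2.5) holds for $|\operatorname{Re}t-t_0|<d$. Suppose that $v$ and all $y^j$ have been continued meromorphically up to $\operatorname{Re}t<b$. Then $r=y^0_0/(\kappa y^0_1)$, $\bar v=(r/v)^\varepsilon$ and the second relation in (2.5) continue them up to $\operatorname{Re}t<b+h$. No denominator vanishes identically, since none vanishes near $t_0$. Equation (2.1) persists by the identity theorem. Reflection gives the continuation to the left. ∎

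**Remark 2.2.** The determinants in (2.4) are of Crum's type [15]. The delay enters through the linear recursion for $y^j(t_0)$. Part (ii) is a Painlevé property along strips, analogous to the result of [7].

## 3. The Fredholm determinant solution of the delay Lotka-Volterra and delay Toda lattice equations

In this section $\beta$ is any integer. We consider

$$
F_n\,\partial\bar F_{n+\beta}-\bar F_{n+\beta}\,\partial F_n=A_n\,\bar F_{n+1+\beta}\,F^+_{n-1}.\tag{3.1}
$$

For $A_n=\gamma_ne^{\omega t}$, this is the non-autonomous bilinear form in [1] of the delay Toda lattice equation ($\beta=0$) or, after a shift of $n$, of the delay LV equation ($\beta=1$). The free function in that bilinear form is here taken to be trivial.

We allow all continuous, nowhere zero coefficients such that

$$
A_{n+N}=A_n,\qquad A_{n+\beta}(t+h)=\mu_nA_n(t),\qquad \lim_{t\to-\infty}A_n(t)=0,\tag{3.2}
$$

for some $N\geq1$ and constants $\mu_n$. Then

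$$
B_n(k)=A_{n-k\beta}(t-kh)/A_n(t)
$$

does not depend on $t$. Moreover $A_n(t+Nh)/A_n(t)$ is a constant of modulus greater than 1. Hence the $A_n$ decay exponentially, and

$$
\mathsf a(t)=\int_{-\infty}^t\max_n|A_n|,\qquad \mathsf b=\sum_{k\ge1}\max_n|B_n(k)|
$$

are finite.

For a partition $\lambda$, with cells $(i,j)$ in row $i$ and column $j$, define

$$
X^n_\lambda(t)=\int\prod_{(i,j)\in\lambda}A_{n+j-i}(t_{ij})\,dt_{ij},\qquad
Y^n_\lambda=\sum\prod_{(i,j)\in\lambda}B_{n+j-i}(k_{ij}).
$$

The integral, which is a sum in the discrete case, is over

$$
t>t_{i1}>t_{i2}>\cdots,\qquad t_{ij}\ge t_{i+1,j}.
$$

The sum is over semistandard tableaux, that is, over integers with

$$
1\le k_{i1}\le k_{i2}\le\cdots,\qquad k_{ij}<k_{i+1,j}.
$$

Both expressions equal 1 for the empty partition. We write $(i|l)$ for the hook partition $(i+1,1^l)$.

**Theorem 3.1.** Under (3.2), the series

$$
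F_n(t)=\sum_\lambda X^n_\lambda(t)\,Y^n_\lambda\tag{3.3}
$$

converges for all $t$ and is an $N$-periodic solution of (3.1). Its terms satisfy

$$
\sum_{|\lambda|=d}|X^n_\lambda(t)Y^n_\lambda|\le\frac{(\mathsf a(t)\mathsf b)^d}{d!}.\tag{3.4}
$$

Moreover $F_n=\det(I+K_n)$, where $K_n$ is the trace class matrix

$$
(K_n)_{ij}=(2\mathsf b)^{i-j}\sum_{l\ge0}X^n_{(i|l)}(t)\,Y^n_{(j|l)}\qquad(i,j\ge0).\tag{3.5}
$$

If (3.2) holds with $A_n$ holomorphic in a horizontal strip, then $F_n$ is holomorphic in that strip.

The proof is given in Appendix A.

**Remark 3.2.** Writing Toda tau functions as principal minors of a product of two triangular matrices is the idea of Leznov and Saveliev [16]. The tableau sums are instances of Macdonald's ninth variation of Schur functions [17]. What (3.3) adds is a choice of the two factors for which the delay acts by the shift $k_{ij}\to k_{ij}-1$.

## 4. Reductions to the delay Painlevé equations

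We return to $\beta\in\{0,1\}$ and assume $\operatorname{Re}\omega>0$. Reflection covers $\operatorname{Re}\omega<0$.

### 4.1. The solution with a given background

A *background* is a continuous, nowhere zero function $u$ for which $\rho=u\,\bar u^{\,\varepsilon}$ is constant. Its values on $[0,h]$ form an arbitrary initial function. For $\beta=1$ it is $2h$-periodic, and for $\beta=0$ it is an exponential times an $h$-periodic function.

We call $u$ *admissible* if $\beta=1$, or if $\beta=0$ and $|q|^{-1}<|\rho|^2<|q|$. Put

$$
A_0=\frac{a_0}{\rho}\,p\,uu^+,\qquad A_1=\frac{a_1\rho\,p}{uu^+},\qquad A_{n+2}=A_n.\tag{4.1}
$$

These coefficients satisfy (3.2) exactly when $u$ is admissible. Explicitly,

$$
B_n(k)=q^{-k}\frac{a_{n-k}}{a_n}\quad(\beta=1),\qquad B_n(k)=\big(q^{-1}\rho^{2(-1)^n}\big)^k\quad(\beta=0).
$$

**Theorem 4.1.** For every admissible background $u$,

$$
v=u\,\frac{F_1}{F_0}=u\,\frac{\det(I+K_1)}{\det(I+K_0)}\tag{4.2}
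$$

solves (2.1) away from the zeros of $F_0F_1$. It is the only regular solution near $t=-\infty$ with $v/u\to1$. In the continuous case, if $u$ is holomorphic and zero-free in a horizontal strip, then $v$ is meromorphic in that strip.

*Proof.* Put $R_n=\bar F_{n+\beta}/F_n$, so that $r=\rho R_0/R_1$. Dividing (3.1) by $F_nF_n^+$ and using (4.1), we find

$$
\partial R_0=a_0p\,\frac{v^+}{w}R_0,\qquad \partial R_1=a_1p\,\frac{w}{v^+}R_1.\tag{4.3}
$$

Therefore

$$
\partial r=r\,\frac{\partial R_0}{R_0}-r^+\frac{\partial R_1}{R_1}=p\,(a_0vv^+-a_1ww^+).
$$

By (3.4), $|F_n-1|\le e^{\mathsf a\mathsf b}-1$, which tends to 0 as $t\to-\infty$. Meromorphy follows from Theorem 3.1.

For uniqueness, let $ue^{\psi_1}$ and $ue^{\psi_2}$ be solutions with $\psi_i\to0$. Put $\phi=\psi_1-\psi_2$ and $M(t)=\sup_{s\le t}|\phi(s)|$. The two nonlinear terms in (2.2) are $A_0e^{\psi_i^+-\varepsilon\bar\psi_i}$ and $A_1e^{\varepsilon\bar\psi_i-\psi_i^+}$, and $A_n=O(e^{\eta t})$ for some $\eta>0$. Integrating the difference of the two logarithmic equations from $-\infty$ gives

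$$
|\phi(t)+\varepsilon\phi(t+h)|\le Ce^{\eta t}M(t+h).
$$

Summing this at $t-h,t-2h,\dots$ gives $M(t)\le C'e^{\eta t}M(t)$. Hence $M=0$ near $-\infty$. ∎

In particular, let $g$ be any entire function with $g(t+h)=-\varepsilon g(t)$. Take $u=e^{g}$ for (1.1), and $u=e^{\sigma t+g}$ with $2|\operatorname{Re}\sigma|<\operatorname{Re}\omega$ for (1.2). Then $F_0$ and $F_1$ are entire, and (4.2) is meromorphic in $\mathbb C$.

**Remark 4.2.** For (1.2) with $u=se^{\sigma t}$, every term of (3.3) factorizes. Let $\mathcal H(x)$ be the hook of the cell $x$. Gansner's formula [18] states that

$$
\sum_\pi\prod_{(i,j)\in\lambda}z_{j-i}^{\pi_{ij}}=\prod_{x\in\lambda}\Big(1-\prod_{(i,j)\in\mathcal H(x)}z_{j-i}\Big)^{-1},
$$

where $\pi$ runs over the reverse plane partitions of shape $\lambda$. It evaluates $Y^n_\lambda$ on setting $k_{ij}=\pi_{ij}+i$, and its Riemann sum limit evaluates $X^n_\lambda$. The result is

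$$
F_n=\sum_\lambda\prod_{x=(i,j)\in\lambda}\frac{A_{n+j-i}(t-ih)}{\Omega_x\,(1-e^{-h\Omega_x})},\qquad
\Omega_x=\sum_{(i',j')\in\mathcal H(x)}\big(\omega+2\sigma(-1)^{n+j'-i'}\big).
$$

This is a delay counterpart of the series in [9, 10], with one rational and one trigonometric factor for each hook.

### 4.2. The solutions represented by the Fredholm determinants

A regular solution on $(-\infty,t_1]$ is *subcritical* if, for some $\eta>0$,

$$
p\,(v^+/w)^{\pm1}=O(e^{\eta t})\qquad(t\to-\infty).
$$

**Theorem 4.3.** (i) A regular solution on $(-\infty,t_1]$ has the form (4.2) if and only if it is subcritical. In that case $F_0F_1\neq0$ on $(-\infty,t_1]$, and the background is

$$
u(t)=v(t)\prod_{j\ge1}\Big(\frac{r(t-jh)}{\rho}\Big)^{(-\varepsilon)^j},\qquad\rho=\lim_{t\to-\infty}r(t).\tag{4.4}
$$

(ii) Let $\varphi$ be an initial function on $[0,h]$. If $\beta=0$, assume $|q|^{-1}<|\varphi(0)/\varphi(h)|^2<|q|$. Then, for all sufficiently negative $t_0$, every initial function uniformly close to $\varphi(t-t_0)$ generates a subcritical solution on $(-\infty,t_0+h]$.

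*Proof.* (i) Solutions of the form (4.2) are subcritical because the $A_n$ decay exponentially.

Conversely, for a subcritical solution, (2.2) gives $r=\rho(1+O(e^{\eta t}))$ with $\rho\ne0$. So the product (4.4) converges locally uniformly and $v/u\to1$. Telescoping gives $u\bar u^{\,\varepsilon}=\rho$, and this relation extends $u$ to all $t$. The coefficients (4.1) are asymptotic to $a_0pv^+/w$ and $a_1pw/v^+$. They therefore tend to 0, and $u$ is admissible.

By Theorem 4.1, formula (4.2) holds near $-\infty$, and hence up to the first zero $t_2$ of $F_0F_1$. If $t_2\le t_1$, then one of the $R_n$ vanishes at $t_2-h$. But up to that point $R_n$ is a nontrivial solution of the scalar linear equation (4.3), whose coefficient is continuous. In the discrete case its multiplier is nonzero, as noted after (2.2). This is a contradiction.

(ii) Put $\rho_0=\varphi(0)\varphi(h)^\varepsilon$. Choose $\theta>0$ so small that

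$$
\nu=\frac{(1-\beta)\big|\log|\rho_0|\big|+\theta}{h}\qquad\text{satisfies}\qquad\eta=\operatorname{Re}\omega-2\nu>0.
$$

Take data so close to $\varphi$ that $|\log(r(t_0)/\rho_0)|<\theta/4$, and solve backwards.

Suppose $|\log(r/\rho_0)|\le\theta$ on $[t,t_0]$. We have $v/\bar v=r$ if $\beta=0$, and $v(s)/v(s+2h)=r(s)/r(s+h)$ if $\beta=1$. Hence

$$
\big|\log|v(s)|\big|\le C+\nu(t_0-s)\qquad(t\le s\le t_0+h).
$$

For $t\le s^+\le t_0$ it follows that

$$
|p\,(v^+/w)^{\pm1}|(s)\le C'|p(t_0)|\,e^{-\eta(t_0-s)}.
$$

By (2.2), $|\log(r(s)/r(t_0))|\le C''|p(t_0)|$ for these $s$. The constants do not depend on $t$ or $t_0$.

Take $t_0$ so negative that $C''|p(t_0)|<\theta/4$. Then the assumed bound improves to $\theta/2$, and in the discrete case it extends one step further. So it holds for all $t\le t_0$, and the solution is regular and subcritical. ∎

### 4.3. Positive and unimodular solutions

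For two real forms of (2.1), no restriction on the data or on $t_0$ is needed.

**Theorem 4.4.** Let $\omega>0$, and consider either

- (a) $a_0,a_1>0$ and positive functions, or
- (b) $a_1=a_0^*$ (the complex conjugate) and functions of modulus 1.

Every initial function of the given class generates a regular solution of that class for all $t$, and this solution is given by (4.2). For each $t_0$, formula (4.2) is a bijection from the admissible backgrounds of the class onto its initial functions on $[t_0,t_0+h]$.

*Proof.* (a) The discrete maps are subtraction-free in both directions. In the continuous case, the forward and backward steps are

$$
r'=p\,(a_0v^2-a_1r^2/v^2),\qquad -r'=p\,(a_1w^2-a_0r^2/w^2).
$$

In the respective direction, $r$ can reach neither 0 nor $\infty$. So the solution is global and positive. We show that it is subcritical. Put

$$
P_\pm=p\,(vv^+)^{\pm1},\quad \tilde P_\pm=p\,(ww^+)^{\pm1},\quad I_\pm=\int_t^{t+h}P_\pm,\quad I^\circ_\pm=\int_{t^+}^{t+h}P_\pm .
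$$

For $\beta=1$, define

$$
J=\iint_{t\le s'<s<t+h}\big(a_0P_-(s)P_+(s')+a_1P_+(s)P_-(s')\big),\qquad H=\frac{I_+}{r}+rI_-+J .
$$

Appendix B shows that

$$
\partial H=(q-1)\Big(p\frac{v^+}{w}+p\frac{w}{v^+}+a_0\tilde P_-I_+^\circ+a_1\tilde P_+I_-^\circ\Big).\tag{4.5}
$$

Since $H>0$ and $q>1$, the functions $p(v^+/w)^{\pm1}$ are integrable at $-\infty$. By (2.2), $r$ has a positive finite limit there. Thus $v(t)/v(t+2h)\to1$, so $\log v=o(|t|)$ and $v$ is subcritical.

For $\beta=0$, define $H=r+1/r+a_0I_++a_1I_-$. Appendix B shows that

$$
\partial H=(1-q^{-1})(a_0\bar P_++a_1\bar P_-).\tag{4.6}
$$

So $P_\pm$ are integrable at $-\infty$, and $r^{\pm1}\le H$ is bounded there. Hence $pv^+/w=P_+/r$ and $pw/v^+=rP_-$ are integrable, and $r\to\rho\in(0,\infty)$.

Suppose $\rho^2\ge q$. Then $v\to\infty$ and $w\to0$ as $t\to-\infty$. By (2.1), $\partial r>0$ and hence $r>\rho$ near $-\infty$. This gives

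$$
P_+/\bar P_+=rr^+/q>1,
$$

which contradicts the integrability of $P_+$. The case $\rho^2\le1/q$ is excluded in the same way, using $P_-$. Therefore $q^{-1}<\rho^2<q$. Since $\log v(t)=-(t/h)\log\rho+o(|t|)$, the solution is subcritical.

For both values of $\beta$, Theorem 4.3(i) now applies, and (4.4) is positive. Conversely, a positive admissible background makes every term of (3.3) positive, so (4.2) is a global positive solution.

(b) If $|v|=|w|=1$, the two nonlinear terms in (2.2) are complex conjugates. So the discrete step preserves modulus 1, and the continuous step is a globally Lipschitz equation for $\arg r$. The solution is therefore global and unimodular, and it is subcritical because $|v^+/w|=1$. Theorem 4.3(i) applies, and (4.4) is unimodular.

Conversely, a unimodular background is admissible. Both (4.2) and $1/v^*$ solve (2.1) and are asymptotic to it, so they coincide near $-\infty$. This unimodular solution extends globally, and it equals (4.2) by Theorem 4.3(i).

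In both cases, an initial function determines the solution and hence, by (4.4), the background. This proves bijectivity. ∎

## 5. Conclusions

We solved the non-autonomous delay Painlevé II and III equations and their discrete analogues in two ways.

1. From an arbitrary initial function, the Lax pair (2.3) gives the solution $k$ delay intervals later through determinants of size $k$. This holds whenever $q$ is not a root of unity.
2. From an arbitrary admissible background, (4.2) gives the solution on the whole line through two Fredholm determinants. This holds for $|q|\ne1$. It yields exactly the subcritical solutions, which include an open set of initial data and all solutions in Theorem 4.4.

Compared with the soliton-type determinants of [1], the condition $\omega=0$ is removed, and finitely many constants are replaced by an arbitrary function.

We have not shown that subcritical solutions are dense among all complex solutions, and we have not determined the behaviour as $t\to+\infty$. The determinants (2.4) grow with $k$. Whether (1.3) and (1.4) have special Casorati solutions of fixed size and hypergeometric type for every $\alpha$, as expected in [1], is a separate question.

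## Appendix A. Proof of Theorem 3.1

**Convergence.** Put $b_k=\max_n|B_n(k)|$ and $d=|\lambda|$. Then $|Y^n_\lambda|\le s_\lambda(b_1,b_2,\dots)$, where $s_\lambda$ is the Schur function.

In the continuous case, the domain of $X_\lambda^n$ splits into $f^\lambda$ ordered regions, where $f^\lambda$ is the number of standard tableaux. Hence

$$
|X^n_\lambda|\le f^\lambda\frac{\mathsf a^d}{d!},\qquad|\partial X^n_\lambda|\le f^\lambda\,|A_n(t)|\,\frac{\mathsf a^{d-1}}{(d-1)!}.
$$

The identity $\sum_{|\lambda|=d}f^\lambda s_\lambda(b)=\mathsf b^d$ [19] gives (3.4). It also gives locally uniform convergence of the differentiated series.

In the discrete case, $|X^n_\lambda|\le s_{\lambda'}(x_1,x_2,\dots)$, where $\lambda'$ is the conjugate partition and $x_i=\max_n|A_n(t-i)|$. The dual Cauchy identity [19] bounds the left side of (3.4) by the $d$-th elementary symmetric function of the products $x_ib_k$. This is at most $(\mathsf a\mathsf b)^d/d!$.

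In a strip, we integrate along horizontal half-lines. The bounds are locally uniform, so $F_n$ is holomorphic. Periodicity in $n$ is immediate.

**The action of the delay.** Define $\hat Y^n_\lambda$ like $Y^n_\lambda$, but with entries $k_{ij}\ge0$. Note that $B_n(0)=1$. Both sides of

$$
A_{m+\beta}(s+h)\,B_{m+\beta}(k+1)=A_m(s)\,B_m(k)
$$

equal $A_{m-k\beta}(s-kh)$. Shifting all $t_{ij}$ by $h$ and all $k_{ij}$ by 1 therefore gives

$$
\bar F_{n+\beta}=\sum_\lambda X^n_\lambda(t)\,\hat Y^n_\lambda.\tag{A.1}
$$

**Finite determinants.** Fix $L>|n|+1$. Let $\mathsf X$ be upper unitriangular and $\mathsf Y$ lower unitriangular, with indices $-L,\dots,L$. For $i<j$, their entries are

$$
\mathsf X_{ij}=\int_{t>t_i>\dots>t_{j-1}}\prod_{m=i}^{j-1}A_m(t_m)\,dt_m,\qquad
\mathsf Y_{ji}=\sum_{1\le k_i\le\dots\le k_{j-1}}\prod_{m=i}^{j-1}B_m(k_m).
$$

Define $\hat{\mathsf Y}$ in the same way with $0\le k_i$. For $i<L$ and all $j$,

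$$
\partial\mathsf X_{ij}=A_i\mathsf X_{i+1,j},\qquad\mathsf Y_{ji}=\hat{\mathsf Y}_{ji}-\hat{\mathsf Y}_{j,i+1}.\tag{A.2}
$$

Regard row $i$ of $\lambda$ as a path from site $n+1-i$ to site $n+1-i+\lambda_i$, whose $j$-th step is taken at time $t_{ij}$. The column inequalities say exactly that these paths do not meet.

By the Lindström–Gessel–Viennot lemma [20], $X^n_\lambda$ is the minor of $\mathsf X$ with rows $-L,\dots,n$ and columns $\{n+1-i+\lambda_i\}$. The continuous case follows from the discrete one by Riemann sums. In the same way, with the steps taken at levels $k_{ij}$, the sums $Y^n_\lambda$ and $\hat Y^n_\lambda$ are the transposed minors of $\mathsf Y$ and $\hat{\mathsf Y}$.

Let $\mathcal F_n$ and $\mathcal G_n$ be the principal minors of $\mathsf X\mathsf Y$ and $\mathsf X\hat{\mathsf Y}$ on the indices $-L,\dots,n$. By the Cauchy–Binet formula, they are the partial sums of (3.3) and (A.1) over partitions with at most $L+n+1$ rows and $L-n$ columns. Thus $\mathcal F_n\to F_n$ and $\mathcal G_n\to\bar F_{n+\beta}$ as $L\to\infty$, together with their derivatives.

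**The Plücker relation.** Let $\xi_i$ be row $i$ of $\mathsf X\hat{\mathsf Y}$, restricted to the columns $-L,\dots,n+1$. By (A.2), $\partial\xi_i=A_i\xi_{i+1}$. Put

$$
\mathbf 1=(1,\dots,1),\qquad\mathbf e=(0,\dots,0,1),\qquad[x,y]=\det(\xi^+_{-L},\dots,\xi^+_{n-1},x,y).
$$

When $x=\xi_n$, row operations remove the superscripts $+$. Subtracting from each column its right neighbour turns $\mathbf 1$ into $\mathbf e$. By (A.2), it also turns the other columns into those of $\mathsf X\mathsf Y$. Hence

$$
\begin{aligned}
&[\xi_n,\mathbf e]=\mathcal G_n,&&A_n[\xi_{n+1},\mathbf e]=\partial\mathcal G_n,&&[\xi_n,\xi_{n+1}]=\mathcal G_{n+1},\\
&[\xi_n,\mathbf 1]=\mathcal F_n,&&A_n[\xi_{n+1},\mathbf 1]=\partial\mathcal F_n,&&[\mathbf 1,\mathbf e]=\mathcal F^+_{n-1}.
\end{aligned}
$$

The Plücker relation

$$
[\xi_n,\mathbf 1][\xi_{n+1},\mathbf e]-[\xi_n,\mathbf e][\xi_{n+1},\mathbf 1]=[\xi_n,\xi_{n+1}][\mathbf 1,\mathbf e]
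$$

now reads

$$
\mathcal F_n\,\partial\mathcal G_n-\mathcal G_n\,\partial\mathcal F_n=A_n\,\mathcal G_{n+1}\mathcal F^+_{n-1}.
$$

Letting $L\to\infty$ gives (3.1).

**The Fredholm determinant.** Split the indices into those $\le n$, marked $-$, and those $>n$, marked $+$. Since $\mathsf X_{--}$ and $\mathsf Y_{--}$ are unitriangular,

$$
\mathcal F_n=\det\big(I+\mathsf Y_{+-}\mathsf Y_{--}^{-1}\mathsf X_{--}^{-1}\mathsf X_{-+}\big).
$$

By Cramer's rule,

$$
(\mathsf X_{--}^{-1}\mathsf X_{-+})_{n-l,\,n+1+i}=(-1)^lX^n_{(i|l)},\qquad
(\mathsf Y_{+-}\mathsf Y_{--}^{-1})_{n+1+j,\,n-l}=(-1)^lY^n_{(j|l)}.
$$

After transposition and a diagonal conjugation, $\mathcal F_n$ is thus the determinant of $I$ plus the truncation of (3.5) to $i,j<L-n$ and $l\le L+n$.

The strict inequalities in the row of $X$ and in the column of $Y$ give

$$
|X^n_{(i|l)}|\le\frac{\mathsf a^{i+l+1}}{i!},\qquad|Y^n_{(j|l)}|\le\frac{\mathsf b^{j+l+1}}{l!}.
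$$

So the $(i,j)$ entry of $K_n$, and of every truncation, is bounded by

$$
\mathsf a\mathsf b\,e^{\mathsf a\mathsf b}\,\frac{(2\mathsf a\mathsf b)^i}{i!}\,2^{-j}.
$$

This bound is summable over $i$ and $j$. Therefore $K_n$ is trace class, the truncations converge to it in trace norm, and $F_n=\det(I+K_n)$. ∎

## Appendix B. Derivations of (4.5) and (4.6)

Equation (2.1) and the definitions give

$$
\partial r=a_0P_+-a_1\tilde P_+,\qquad\partial(1/r)=a_1P_--a_0\tilde P_-,\qquad\bar P_\pm=q\tilde P_{\pm\varepsilon}.
$$

For $\beta=0$ we have $\partial I_\pm=q\tilde P_\mp-P_\pm$. Adding the four terms of $\partial H$ gives $(q-1)(a_0\tilde P_-+a_1\tilde P_+)$, which is (4.6).

For $\beta=1$ we use $r^+\tilde P_-=P_+/r=pv^+/w$ and $\tilde P_+/r^+=rP_-=pw/v^+$. Then

$$
\begin{aligned}
\partial(I_+/r)&=(a_1P_--a_0\tilde P_-)I_+^\circ+q\,pw/v^+-pv^+/w,\\
\partial(rI_-)&=(a_0P_+-a_1\tilde P_+)I_-^\circ+q\,pv^+/w-pw/v^+,\\
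\partial J&=q\,(a_0\tilde P_-I_+^\circ+a_1\tilde P_+I_-^\circ)-a_0P_+I_-^\circ-a_1P_-I_+^\circ .
\end{aligned}
$$

Their sum is (4.5).
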